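# A short proof of the inducibility theorem for random abelian Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be obtained from a random Cayley graph $K$ of an abelian group by deleting a few vertices. Fox, Sauermann and Wei proved that, with high probability, every graph maximizing the number of induced copies of $H$ is a balanced iterated blow-up of $K$. We give a short, self-contained proof. It also covers a wider range of edge probabilities and an asymptotically optimal number of deleted vertices.

## 1. Introduction

Let $G$ be an abelian group of order $m$, and let $0<p<1$. Include each set $\{g,-g\}\subseteq G\setminus\{0\}$ in $\Lambda$ independently with probability $p$. Let $K$ be the graph on $G$ in which $x,y$ are adjacent when $x-y\in\Lambda$.

The maps $x\mapsto\pm x+g$ form a transitive group $\Phi$ of automorphisms of $K$. It has order $m$ if $G$ is a power of $\mathbb Z/2\mathbb Z$, and order $2m$ otherwise.

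A *blow-up* of $K$ is a graph whose vertices are partitioned into nonempty parts $W_j$, $j\in G$, such that distinct parts $W_i,W_j$ are completely joined if $ij$ is an edge of $K$, and have no edges between them otherwise. It is *balanced* if the part sizes differ by at most one. A *balanced iterated blow-up* of $K$ is either a graph with fewer than $m$ vertices, or a balanced blow-up whose parts induce balanced iterated blow-ups.

An *embedding* of $H$ in $\Gamma$ is an injection preserving edges and non-edges. Write $\operatorname{emb}(\Gamma)$ for the number of embeddings, and $M(n)$ for its maximum over $n$-vertex graphs. Call $\Gamma$ *extremal* if it attains this maximum. This is equivalent to maximizing the number of induced copies of $H$.

**Theorem 1.** *Suppose that $q:=\min(p,1-p)\ge m^{-1/4}\ln m$. With probability $1-o(1)$ as $m\to\infty$, uniformly in $G$ and $p$, the following holds for every induced subgraph $H$ of $K$ on $k=m-d$ vertices with*
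$$4^d\le m/(\ln m)^4 .$$
*For every $n$, every extremal $n$-vertex graph is a balanced iterated blow-up of $K$. Moreover,*
$$\lim_{n\to\infty}\frac{M(n)}{n^k}=\frac{|\Phi|}{m^k-m}.$$

### Previous results

Pippenger and Golumbic [PG] introduced the inducibility problem and the iterated blow-up construction. Fox, Huang and Lee [FHL] proved that, for almost every graph $H$, the extremal graphs are the balanced iterated blow-ups of $H$. Yuster [Y] independently proved this for $n\le 2^{\sqrt k}$.

Fox, Sauermann and Wei [FSW, Theorems 1.3 and 1.4] proved Theorem 1 under the hypotheses
$$q\ge10^6(\ln m)^{6/5}m^{-1/5},\qquad d\le\tfrac14\ln m .$$
For large $m$ these imply ours, so Theorem 1 contains their main theorem in full. Theirs is the only earlier proof I know, although I have not been able to search the literature.

### What is new

The main contribution is a simpler proof, based on two changes.

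1. **Rigidity with errors.** We show directly that a map which nearly preserves adjacency at every vertex comes from $\Phi$ (Proposition 2(b)). The proof is shorter than that of the error-free statement in [FSW].
2. **One sampling lemma.** Almost every embedding meets a given large set and has few vertices in a given small set (Lemma 3). Two applications of this lemma produce the partition of an extremal graph.

These changes remove the super-signatures, the "fancy" functions, the five-way classification of embeddings and the five $\varepsilon$-parameters of [FSW]. The wider ranges of $q$ and $d$ require no extra work. Section 6 shows that the resulting bound $d\le(1-o(1))\log_4m$ is asymptotically optimal.

### What is borrowed

The outline follows [FSW]: find a partition, repair the wrong pairs, and balance the parts. I also take from [FSW] the use of small witnesses in the union bound, the functions $f(x)\pm x$, the choice of a popular image of a signature, and the exchange estimate in Section 5. Signatures are used as in [FHL], and the deletion and cloning inequalities are from [PG]. Everything needed from these sources is proved here.

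The only result we quote is McDiarmid's inequality [M]: if $Z$ is a function of at most $m$ independent variables, and changing one variable changes $Z$ by at most $C$, then for $s>0$,
$$\Pr(Z\le\mathbb EZ-s)\le \exp\bigl(-2s^2/(C^2m)\bigr).$$

### Conventions

Throughout, $m$ exceeds a sufficiently large absolute constant, and all implied constants are absolute. Put $t=\lceil20q^{-1}\ln m\rceil$. Since $q\le 1/2$ and $t\le21m^{1/4}$, we have
$$t\ge40\ln m,\qquad qm\ge100t^3. \tag{1}$$

For any graph $\Gamma$, let $\Gamma(u,v)\in\{0,1\}$ indicate adjacency, with $\Gamma(v,v)=0$. A vertex $z$ of $K$ *distinguishes* $x$ and $y$ if $K(x,z)\ne K(y,z)$. A *module* of a graph is a vertex set $Q$ such that every vertex outside $Q$ is adjacent to all or none of $Q$.

Two distinct members of $\Phi$ agree on at most $m/2$ points, because their agreement set is empty or a coset of a proper subgroup.

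## 2. Three properties of the random Cayley graph

**Proposition 2.** *With probability $1-o(1)$, the following hold.*

**(a)** *Any two distinct vertices of $K$ are distinguished by at least $qm/4$ vertices.*

**(b)** *Let $X\subseteq G$ with $|X|\ge m-4t^2$, and let $f:X\to G$ be any map. Suppose that each $x\in X$ has at most $3t^2$ exceptions, meaning points $y\in X$ with $K(f(x),f(y))\ne K(x,y)$. Then $f=\varphi|_X$ for some $\varphi\in\Phi$.*

**(c)** *If $A\subseteq G$ and $|A|\ge m-\ln m$, then $K[A]$ has no module $Q$ with $2\le|Q|<|A|$.*

**Proof.** Let $\xi$ be the indicator of $\Lambda$, so that $K(x,y)=\xi(x-y)$. There is one independent coin $\xi(g)=\xi(-g)$ for each set $\{g,-g\}$ with $g\ne0$.

*Part (a).* Fix $x\ne y$. The map $z\mapsto x+y-z$ is not the identity, so it has at most $m/2$ fixed points. If $z$ is not a fixed point and $z\notin\{x,y\}$, then $\xi(x-z)$ and $\xi(y-z)$ are independent coins. They differ with probability $2p(1-p)\ge q$.

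Thus the expected number of distinguishing vertices is at least $q(m/2-2)$. Each coin affects at most four vertices $z$. By McDiarmid's inequality with $s=qm/5$, the number is below $qm/4$ with probability at most $e^{-q^2m/200}=o(m^{-2})$. A union bound proves (a).

*A union bound for (b) and (c).* Call $(Y,Z)$ a *grid* if $Y,Z$ are disjoint $t$-subsets of $G$ and the $t^2$ differences $y-z$, with $y\in Y$ and $z\in Z$, are distinct. Grids are easy to find:

> $(*)$ If $Y,Z_0\subseteq G$ are disjoint, $|Y|=t$ and $|Z_0|\ge t^3$, then $(Y,Z)$ is a grid for some $Z\subseteq Z_0$.

Indeed, choose the elements of $Z$ greedily. Each chosen $z$ rules out only the set $z+Y-Y$, which has at most $t^2$ elements.

We claim that, with probability $1-o(1)$, every grid $(Y,Z)$ has the following two properties.

* **(G1)** There is both an edge and a non-edge between $Y$ and $Z$.
* **(G2)** If $f:Y\cup Z\to G$ satisfies $f(y)-f(z)\ne\pm(y-z)$ for all $(y,z)\in Y\times Z$, then $K(f(y),f(z))\ne K(y,z)$ for some $(y,z)\in Y\times Z$.

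Fix a grid and a map $f$ satisfying the hypothesis of (G2). Failure of (G2) means that all $t^2$ equations
$$\xi(y-z)=\xi(f(y)-f(z))$$
hold. Repeatedly select a remaining equation, and discard all equations whose left argument is one of its elements $\pm(y-z)$, $\pm(f(y)-f(z))$. Each round discards at most four equations, so at least $t^2/4$ are selected.

The coin on the left of a selected equation occurs neither on its right nor in an earlier selected equation. Hence all the equations hold with probability at most
$$(1-q)^{t^2/4}\le m^{-5t}.$$
The same bound applies when the right sides are all $0$ or all $1$, which are the two ways (G1) can fail. There are at most $m^{2t}(m^{2t}+2)$ systems in total, so the claim follows.

We now deduce (b) and (c) from (a), (G1) and (G2).

*Part (b).* Suppose that $f$ is not a restriction of any member of $\Phi$. Given $\varphi\in\Phi$, choose $x\in X$ with $f(x)\ne\varphi(x)$. By (a), at least $qm/4$ points $y\in G$ satisfy
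$$K(f(x),\varphi(y))\ne K(\varphi(x),\varphi(y))=K(x,y).$$
Any such $y\in X$ with $f(y)=\varphi(y)$ is an exception of $x$. So $f$ differs from each $\varphi\in\Phi$ on at least $qm/4-7t^2\ge8t^3$ points of $X$. Equivalently, each fibre of $x\mapsto f(x)-x$, and each fibre of $x\mapsto f(x)+x$, omits at least $8t^3$ points of $X$.

For each of these two functions, split $X$ into two unions of fibres, each of size at least $8t^3$. If some fibre has at least $8t^3$ points, take it and its complement. Otherwise, collect fibres until their total size first reaches $8t^3$, and use $|X|\ge24t^3$.

The two splittings arrange $X$ in a $2\times2$ table with at least $8t^3$ points in each row and column. Some two diagonally opposite cells $Y_0,Z_0$ have at least $4t^3$ points each: if any cell has fewer, take its two neighbours. For $y\in Y_0$ and $z\in Z_0$, both functions take different values at $y$ and $z$. That is, $f(y)-f(z)\ne\pm(y-z)$.

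Choose a $t$-set $Y\subseteq Y_0$, and remove from $Z_0$ the at most $3t^3$ exceptions of points of $Y$. Now $(*)$ gives a grid violating (G2).

*Part (c).* Suppose that $Q$ is such a module. No vertex of $A\setminus Q$ distinguishes two vertices of $Q$, so $|Q|\ge qm/4-\ln m\ge t$.

Since $K$ is regular, (a) implies that every neighbourhood and its complement both have size at least $qm/8$. For a vertex of $A\setminus Q$, one of these two sets is disjoint from $Q$. Hence $|A\setminus Q|\ge qm/8-\ln m\ge2t^3$. At least $t^3$ vertices of $A\setminus Q$ therefore have the same adjacency to $Q$, and $(*)$ gives a grid violating (G1). ∎

## 3. Counting embeddings

The rest of the proof is deterministic. Fix $K$ satisfying Proposition 2, and let $H=K[A]$ be as in Theorem 1. In particular, $d\le\ln m$. Fix $n\ge m$ and an extremal graph $\Gamma$ on an $n$-element set $V$.

### Embeddings in a blow-up

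Given a colouring $c:V\to G$ with class sizes $\mathbf n=(n_j)_{j\in G}$, call a map $\theta:A\to V$ *standard* if $c\circ\theta=\varphi|_A$ for some $\varphi\in\Phi$. Since $k>m/2$, this $\varphi$ is unique. The number of standard maps is therefore
$$P(\mathbf n)=\sum_{\varphi\in\Phi}\ \prod_{j\in\varphi(A)}n_j .$$
By transitivity, each variable $n_j$ is absent from exactly $d|\Phi|/m\le2d$ terms of this sum.

If $\Gamma'$ is a blow-up of $K$ whose parts $W_j$ are the colour classes, then
$$\operatorname{emb}(\Gamma')=P(\mathbf n)+\sum_{j\in G}\operatorname{emb}(\Gamma'[W_j]). \tag{2}$$
Indeed, every standard map is an embedding in $\Gamma'$. Conversely, the preimages of the parts under an embedding $\theta$ are modules of $H$. By Proposition 2(c), either $\theta$ maps into one part or $c\circ\theta$ is injective. In the latter case $c\circ\theta$ preserves edges and non-edges, so $\theta$ is standard by Proposition 2(b).

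### Products of integers

Put
$$\nu=n/m,\qquad r=\lfloor n/k\rfloor,\qquad \rho=1+1/r,\qquad E=r^k\rho^{\,n-rk}.$$
Thus $E$ is the product of $k$ integers that sum to $n$ and are as equal as possible. Note that $\nu/2\le r\le2\nu$ and $2\le\rho^r\le e$.

Bernoulli's inequality, which holds for all integer exponents, gives $a\le r\rho^{a-r}$ for every integer $a$. So if $a_1,\dots,a_{k-\ell}$ are nonnegative integers with sum at most $n+z$, where $z$ may be negative, then
$$a_1\cdots a_{k-\ell}\le(\rho^r/r)^\ell\rho^zE\le(6/\nu)^\ell\rho^zE. \tag{3}$$

We also have
$$\operatorname{emb}(\Gamma)\ge m4^{-d}E\ge(\ln m)^4E. \tag{4}$$
To see this, take a balanced blow-up of $K$, with parts of size $s=\lfloor\nu\rfloor\ge1$ or $s+1$, and fix $\varphi\in\Phi$. The parts indexed outside $\varphi(A)$ contain at most $d(s+1)$ vertices. Move these one at a time into a currently smallest one of the other $k$ parts. Each move multiplies the product of those $k$ sizes by at most $1+1/s$, and the final product is $E$. Since $(1+1/s)^{s+1}\le4$, the original product was at least $4^{-d}E$. Summing over $\varphi$ proves (4).

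### The sampling lemma

Choose $t$ elements of $A$ independently and uniformly. Any two distinct vertices are distinguished by at least $qm/4-d\ge qm/5$ elements of $A$. The probability that no chosen element distinguishes them is thus at most $(1-q/5)^t\le m^{-4}$. We may therefore fix a *signature*: a set $S\subseteq A$ with $|S|\le t$ such that the vectors $(K(x,y))_{y\in S}$, for $x\in A$, are distinct.

Each map $\psi:S\to V$ defines a colouring $b_\psi:V\to A$. Give $v$ the colour $x$ if $\Gamma(v,\psi(y))=K(x,y)$ for all $y\in S$, and colour $v$ arbitrarily if there is no such $x$. Then
$$b_\psi(\theta(x))=x\quad\text{for every embedding $\theta$ extending $\psi$ and every }x\in A. \tag{5}$$

Call $U\subseteq V$ *small* if $|U|\le t^2r$, and *large* otherwise. An embedding $\theta$ *misjudges* $U$ if either

* $U$ is large and $\theta^{-1}(U)=\varnothing$, or
* $U$ is small and $|\theta^{-1}(U)|>3t^2$.

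The next lemma says that this is rare, even if some values of $\theta$ are prescribed and $U$ depends on one value of $\theta$.

**Lemma 3.** *Fix $x_0\in A$, a set $U_v\subseteq V$ for each $v\in V$, and a set $T\subseteq A$ with $|T|\le t$. Among the embeddings with prescribed values on $T$, at most $m^{-10}E/n^{|T|}$ misjudge $U_{\theta(x_0)}$.*

**Proof.** Let $T'=T\cup S\cup\{x_0\}$ and $\ell=|T'|\le3t$. Fix one of the $n^{\ell-|T|}$ ways of extending the prescribed values to $T'$. This determines $U=U_{\theta(x_0)}$. By (5), it also determines disjoint sets $V_x\subseteq V$ such that $\theta(x)\in V_x$ for every $x\in A$.

If $U$ is large, then by (3) the number of embeddings avoiding $U$ is at most
$$\prod_{x\in A\setminus T'}|V_x\setminus U|\le(6/\nu)^\ell\rho^{-|U|}E\le(6/\nu)^\ell2^{-t^2}E.$$

If $U$ is small, give $\theta$ the weight $2^{|\theta^{-1}(U)\setminus T'|}$. By (3), the total weight is at most
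$$\prod_{x\in A\setminus T'}\bigl(|V_x|+|V_x\cap U|\bigr)\le(6/\nu)^\ell\rho^{|U|}E\le(6/\nu)^\ell4^{t^2}E.$$
Each embedding that misjudges $U$ has weight at least $2^{3t^2-\ell}$.

In both cases, at most $(12m/n)^\ell2^{-t^2}E$ embeddings misjudge $U$. Multiply by $n^{\ell-|T|}$, and note that (1) gives
$$(12m)^{\ell}2^{-t^2}\le m^{6t}m^{-27t}\le m^{-10}.\qquad ∎$$

## 4. Finding the partition

**Proposition 4.** *There is a colouring $c:V\to G$ such that any two distinct vertices of $\Gamma$ lie together in the images of at most $m^{-5}E/n^2$ nonstandard embeddings. In particular, there are at most $m^{-5}E$ nonstandard embeddings in total.*

**Proof.** *A first colouring.* By (4), some $\psi:S\to V$ extends to at least $E/n^{|S|}$ embeddings. Put $b=b_\psi$. For $v\in V$ and $j\in G$, define
$$D(v,j)=\{u\in V:\Gamma(v,u)\ne K(j,b(u))\}.$$
These are the vertices that conflict with giving $v$ the colour $j$. Let
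$$R=\{v\in V:D(v,b(v))\text{ is large}\}.$$

We claim that $R$ is small. By Lemma 3 with $T=S$, some embedding $\theta_0$ extending $\psi$ misjudges none of the $k+1$ sets $R$ and $D(\theta_0(x),x)$, $x\in A$. By (5), $\theta_0$ avoids each $D(\theta_0(x),x)$, so these sets are small. Since $b(\theta_0(x))=x$, this means that $\theta_0$ avoids $R$. Hence $R$ is small too.

*The final colouring.* Put $F(v,j)=D(v,j)\setminus R$. Let $c(v)$ be any $j\in G$ for which $F(v,j)$ is small. If there is no such $j$, choose $c(v)$ arbitrarily.

Let $\theta$ be any embedding, not necessarily extending $\psi$, that misjudges none of the $km+1$ sets
$$R\quad\text{and}\quad F(\theta(x),j)\qquad(x\in A,\ j\in G).$$
We show that $\theta$ is standard with respect to $c$.

Let $X=A\setminus\theta^{-1}(R)$ and $f=(b\circ\theta)|_X$. Since $R$ is small, $|X|\ge k-3t^2\ge m-4t^2$. For all $x\in A$ and $j\in G$, the definitions give
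$$\theta^{-1}\bigl(F(\theta(x),j)\bigr)=\{y\in X:K(x,y)\ne K(j,f(y))\}. \tag{6}$$
If $x\in X$ and $j=f(x)$, then $F(\theta(x),j)$ is small because $\theta(x)\notin R$. The set (6) then has at most $3t^2$ elements. By Proposition 2(b), $f=\varphi|_X$ for some $\varphi\in\Phi$.

Now take any $x\in A$ and $j\in G$. The set (6) consists of those $y\in X$ for which $\varphi(y)$ distinguishes $\varphi(x)$ and $j$. It is empty if $j=\varphi(x)$. Otherwise it has at least $qm/4-4t^2>3t^2$ elements. Since $\theta$ does not misjudge $F(\theta(x),j)$, that set is small exactly when $j=\varphi(x)$. Thus $c(\theta(x))=\varphi(x)$ for all $x\in A$, as required.

Finally, given two distinct vertices of $\Gamma$, choose their preimages in at most $k^2$ ways and apply Lemma 3 with $|T|=2$. The number of nonstandard embeddings containing both is at most
$$k^2(km+1)\,m^{-10}E/n^2\le m^{-5}E/n^2.\qquad ∎$$

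## 5. Proof of Theorem 1

Take $c$ from Proposition 4, with classes $W_j$ of sizes $n_j$. By (4) and Proposition 4, we have $P(\mathbf n)\ge((\ln m)^4-1)E$.

For distinct $i,j\in G$, group the terms of $P$ as
$$P=\alpha_{ij}n_in_j+\beta_{ij}n_i+\gamma_{ij}n_j+\delta_{ij},$$
where the coefficients are polynomials in the other variables. At most $4d$ terms omit $n_i$ or $n_j$, and each term is at most $E$ by (3). Hence
$$\alpha_{ij}n_in_j\ge\tfrac12(\ln m)^4E. \tag{7}$$
In particular, every class is nonempty and $\alpha_{ij}\ge E/n^2$.

### Step 1: $\Gamma$ is a blow-up of $K$

Call a pair $\{u,v\}$ *wrong* if $c(u)\ne c(v)$ and $\Gamma(u,v)\ne K(c(u),c(v))$. Suppose there are $w>0$ wrong pairs, and switch the adjacency of all of them.

Every destroyed embedding contains a wrong pair, and so is nonstandard. By Proposition 4, at most $wm^{-5}E/n^2$ embeddings are destroyed.

Each wrong pair $\{u,v\}$ lies in the images of $\alpha_{c(u)c(v)}\ge E/n^2$ standard maps. These were not embeddings before the switch, and they are afterwards. Each image contains at most $m^2$ pairs, so at least $wm^{-2}E/n^2$ embeddings are created. This contradicts extremality.

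Thus $\Gamma$ is a blow-up of $K$. By (2), each $\Gamma[W_j]$ is extremal, and $\mathbf n$ maximizes
$$P(\mathbf n)+\sum_{j\in G}M(n_j) \tag{8}$$
among positive integer vectors with sum $n$.

### Step 2: the blow-up is balanced

Let $n_i$ be the largest part size and $n_j$ the smallest, so that $n_j\le\nu\le n_i$. Suppose that $\Delta=n_i-n_j\ge2$. Replacing $(n_i,n_j)$ by $(n_i-1,n_j+1)$ changes (8) by
$$\alpha(\Delta-1)-(\beta-\gamma)-L, \tag{9}$$
where we omit the subscripts $ij$ and put
$$L=M(n_i)-M(n_i-1)-M(n_j+1)+M(n_j).$$
We estimate the three terms in units of $\tau=\Delta E/\nu^2$.

*The first term is $\Omega((\ln m)^3)\tau$.* Write $n_i=\lambda\nu$. The coefficient $\alpha$ is a sum of at most $2m$ products, each of $k-2$ sizes with sum at most $n-n_i$. Since $\rho^{-n_i}\le2^{-\lambda/2}$, inequalities (7) and (3) give
$$E\le\alpha n_in_j\le72m\lambda2^{-\lambda/2}E.$$
Hence $\lambda=O(\ln m)$. Using (7) again,
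$$\alpha(\Delta-1)\ge\frac{\alpha\Delta}{2}\ge\frac{(\ln m)^4}{4\lambda}\,\tau=\Omega\bigl((\ln m)^3\bigr)\tau.$$

*The second term satisfies $|\beta-\gamma|\le72d^2\tau$.* Each variable is absent from the same number of terms of $P$. So $\beta$ and $\gamma$ are sums of equally many products, at most $2d$ each, and we may pair these products off.

Each product uses $k-1$ of the other $m-2$ variables, so it can be turned into its partner by at most $d$ exchanges of one variable for another. One exchange changes the value by at most $\Delta$ times a product of $k-2$ sizes. By (3), this is at most $36\tau$, and the bound follows.

*The third term satisfies $L\le\tau$.* For $N\ge1$ and $0\le\ell\le N$, we have
$$M(N)-M(N-\ell)\le\frac{k\ell}{N}M(N),\qquad M(N+1)-M(N)\ge\frac kN M(N).$$
For the first inequality, delete $\ell$ random vertices of an extremal $N$-vertex graph. For the second, clone a vertex lying in at least the average number of embeddings. Therefore
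$$L\le\frac{k}{n_i}M(n_i)-\frac{k}{n_j}M(n_j)\le\frac{k}{n_i}\bigl(M(n_i)-M(n_j)\bigr)\le\frac{k^2\Delta}{n_i^2}M(n_i).$$
The $M(n_i)$ embeddings inside $W_i$ are nonstandard, so $M(n_i)\le m^{-5}E$. Since $n_i\ge\nu$, we get $L\le\tau$.

As $d\le\ln m$, these estimates make (9) positive. This contradicts the maximality of (8), so the blow-up is balanced.

### Step 3: iteration

We have shown that every extremal graph on $n\ge m$ vertices is a balanced blow-up of $K$ with extremal parts. Graphs on fewer than $m$ vertices are balanced iterated blow-ups by definition. Induction on $n$ proves the structural statement.

The deletion inequality with $\ell=1$ shows that $M(n)/\binom nk$ is nonincreasing for $n\ge k$. Hence $\mu=\lim M(n)/n^k$ exists. By (2) and the structure just proved,
$$M(mN)=|\Phi|N^k+mM(N).$$
Dividing by $N^k$ and letting $N\to\infty$ gives $m^k\mu=|\Phi|+m\mu$. This completes the proof of Theorem 1. ∎

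Proposition 2(b) also gives $\operatorname{Aut}(K)=\Phi$. Taking $H=K$, the inducibility of $K$ is therefore $m!\,\mu/|\Phi|=m!/(m^m-m)$. This recovers [FSW, Corollary 1.5].

## 6. The number of deleted vertices is asymptotically optimal

Theorem 1 allows $d\le\log_4m-4\log_4\ln m$. We show that its structural conclusion fails for $d=\lceil\log_4m\rceil+1$ whenever $K$ satisfies Proposition 2. Formula (2) still applies, since $d\le\ln m$.

Take $n=2k$. A balanced blow-up of $K$ has $2d$ parts of size one, and all its other parts have size two. At most $4d^2$ terms of $P$ omit a part of size one, and each of these terms is at most $2^{k-d}$. Every other term equals $2^{k-2d}$. By (2), the number of embeddings is at most
$$2^k\bigl(2m4^{-d}+4d^22^{-d}\bigr)\le\bigl(\tfrac12+o(1)\bigr)2^k.$$
Doubling every vertex of $H$ gives an $n$-vertex graph with at least $2^k$ embeddings. So no balanced blow-up of $K$ is extremal for this $n$.

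## References

[FHL] J. Fox, H. Huang and C. Lee, *A solution to the inducibility problem for almost all graphs*, manuscript, as described in [FSW].

[FSW] J. Fox, L. Sauermann and F. Wei, *On the inducibility problem for random Cayley graphs of abelian groups with a few deleted vertices*, arXiv, April 2019.

[M] C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics 1989, Cambridge University Press, 148–188.

[PG] N. Pippenger and M. C. Golumbic, *The inducibility of graphs*, J. Combin. Theory Ser. B 19 (1975), 189–203.

[Y] R. Yuster, *On the exact maximum induced density of almost all graphs and their inducibility*, J. Combin. Theory Ser. B 136 (2019), 81–109.
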